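\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Braided fusion categories with \\ few dimensions and twists}
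\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a modular tensor category whose simple objects have boundedly many dimensions and twists is integral up to bounded index, however large its rank. If there are at most $n$ twists, and at most $n$ dimensions up to rational multiples, then the maximal integral subcategory has index at most $2^{O(n^{11})}$. Neither hypothesis can be dropped, and exponential growth is unavoidable. In particular, only finitely many such categories are simple and not integral. The same bound holds for all pseudo-unitary braided fusion categories, and for arbitrary braided fusion categories when $n$ is the rank. The proof uses no Diophantine approximation.
\end{abstract}

\section{Introduction}

Finite groups supply arbitrarily large braided fusion categories whose simple objects have only a handful of dimensions and twists. The integral Tambara-Yamagami categories and the twisted doubles of extraspecial $2$-groups studied in \cite{source} are typical. We show that for modular tensor categories, and for pseudo-unitary braided fusion categories, integral categories are the only source of this behavior.

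The closest earlier result is the rank-finiteness theorem of P.\ Bruillard, S.-H.\ Ng, E.\ Rowell and Z.\ Wang \cite{BNRW}, which was extended to all braided fusion categories in \cite{JMNR}. Its proof regards $\dim(\C)=\sum_x\dim(x)^2$ as an $S$-unit equation. This requires a bound on the number of terms, so it says nothing when dimensions may be repeated arbitrarily often. It also gives no estimate for $\dim(\C)$; see \cite{shen} for the problem of finding one.

Let $\C_\QQ$ be the maximal integral subcategory of $\C$ and put $[\C:\C_\QQ]:=\FP(\C)/\FP(\C_\QQ)$. Suppose that $\C$ is modular and that its simple objects have at most $n$ twists, and at most $n$ dimensions up to rational multiples. Our main result, Theorem \ref{main}, is that
\begin{equation}
\log_2[\C:\C_\QQ]\leq2^{12}n^{11}.
\end{equation}
There is no hypothesis on the rank. It follows that $\C$ is a nondegenerate cover, with integral centralizer, of one of finitely many braided fusion categories. Only finitely many such $\C$ are simple and not integral, and together they represent finitely many Witt classes modulo weakly integral ones (Corollary \ref{finite}). Examples \ref{fib} and \ref{near} show that both hypotheses are needed and that the bound must be exponential. Figure \ref{fig} lists our bounds; the third is optimal up to the factor $\log n$.

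\begin{figure}[H]
\centering
\begin{tabular}{|l|l|c|c|}
\hline $\C$ & hypotheses & $\log_2[\C:\C_\QQ]$ at most & Theorem\\\hline\hline
modular & $n$ dimensions, $n$ twists & $2^{12}n^{11}$ & \ref{main}\\
pseudo-unitary braided & $n$ dimensions, $n$ twists & $2^{12}n^{10}$ & \ref{pseudo}\\
pseudo-unitary braided & $n$ dimensions, double of conductor $N$ & $O_N(n\log n)$ & \ref{pseudo}\\
braided & rank $r$ & $2^{24}r^{11}$ & \ref{rank}\\\hline
\end{tabular}
\caption{Bounds for the index of the integral subcategory}
\label{fig}
\end{figure}

The argument of E.\ Landau \cite{landau} bounds the dimension of an integral fusion category by a doubly exponential function of its rank \cite[Proposition 8.38]{ENO}. The last row of Figure \ref{fig} shows that in a braided fusion category everything beyond the integral subcategory contributes only a single exponential. If $\C_\QQ$ is weakly group-theoretical, then $\FP(\C)$ itself is at most $2^{O(r^{11})}$, which is optimal apart from the exponent (Corollary \ref{wgt}).

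The proof starts from V.\ Ostrik's theorem that the ratios $f/\sigma(f)$ of Galois conjugate formal codegrees are units \cite{codegrees}. These ratios are the eigenvalues of actual objects, which come from the Galois conjugates of the unit object of the double. Those conjugates are studied in \cite{block}, and their relation to integral subcategories appears in \cite{PSYZ}. Interpolating between the eigenvalues, as in H.\ Blichfeldt's bound for the order of a finite group \cite{blichfeldt}, shows that the units can be large only if they are $p$-adically very close to one another. A comparison with cyclotomic units shows that they cannot be that close.

We do not settle rank-finiteness for fusion categories with no braiding, which was asked in \cite{rank2}. It amounts to bounding the rank of the double by the rank of the category, a problem also mentioned in \cite{source}. Theorem \ref{spherical} is what our method gives in that generality.

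Section \ref{pre} collects the results we quote. Section \ref{units} contains the number theory and does not mention categories. Section \ref{sph} applies it to formal codegrees. Section \ref{few} proves the main theorem and its version for degenerate braidings, and Section \ref{ranks} gives the consequences for categories of a given rank.

\section{Preliminaries}\label{pre}

\subsection{Fusion categories and integral subcategories}

Fusion categories are over $\mathbb{C}$, and our general reference is \cite{EGNO}. We write $\Ob(\C)$ for the set of isomorphism classes of simple objects, $K(\C)$ for the Grothendieck ring, and $[y:x]$ for the multiplicity of a simple object $x$ in $y$. All logarithms have base $2$. The maximal cyclotomic field is $\QQ^{\mathrm{ab}}$, and $\Gamma:=\Gal(\QQ^{\mathrm{ab}}/\QQ)$. Two nonzero numbers are \emph{commensurable} if their ratio is rational.

\begin{definition}
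A spherical braided fusion category \emph{has at most $n$ dimensions} if the numbers $\dim(x)$, $x\in\Ob(\C)$, lie in at most $n$ commensurability classes. It \emph{has at most $n$ twists} if $\theta_x$ takes at most $n$ values on $\Ob(\C)$.
\end{definition}

No Galois conjugate of $\FP(x)$ exceeds $\FP(x)$ in absolute value. Hence every summand of an object of integer Frobenius-Perron dimension has integer Frobenius-Perron dimension, and these objects form a fusion subcategory $\C_\QQ$ (see \cite{GS}). By Ocneanu rigidity \cite{ENO}, there are finitely many fusion categories of bounded Frobenius-Perron dimension, each with finitely many braidings and spherical structures.

If $\D$ is a fusion subcategory of a braided fusion category $\C$, its centralizer satisfies
\begin{equation}\label{cent}
\FP(\D)\,\FP(C_\C(\D))\geq\FP(\C).
\end{equation}
When $\C$ is nondegenerate, equality holds and $C_\C(C_\C(\D))=\D$ \cite[Section 8.21]{EGNO}. In this case $\C$ is a \emph{nondegenerate cover} of $\D$ in the language of \cite{source}.

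\begin{lemma}\label{gen}
Let $x$ be an object of a fusion category $\C$ which contains $\one$, and whose class generates a subalgebra of $K(\C)\otimes\mathbb{C}$ of dimension at most $n$. Then the fusion subcategory generated by $x$ has Frobenius-Perron dimension at most $\FP(x)^{2n-2}$.
\end{lemma}

\begin{proof}
Every power of the class of $x$ is a linear combination of the classes of $\one,x,\ldots,x^{\otimes(n-1)}$, and these objects are all summands of the last one. So every simple object of the subcategory is a summand of $x^{\otimes(n-1)}$. The sum of the squares of their Frobenius-Perron dimensions is at most the square of the sum.
\end{proof}

\subsection{Doubles and formal codegrees}

Let $\C$ be a spherical fusion category and $D:=\dim(\C)$. Its double $\Z(\C)$ is modular. Let $S$ be the unnormalized $S$-matrix of $\Z(\C)$, and $F:\Z(\C)\to\C$ the forgetful functor. Each irreducible representation $E$ of $K(\C)\otimes\mathbb{C}$ has a \emph{formal codegree} $f_E$. These are totally positive algebraic integers in $\QQ^{\mathrm{ab}}$, determined by
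\begin{equation}\label{trace}
[x:\one]=\sum_E\frac{\mathrm{Tr}_E(x)}{f_E}\qquad\text{for all }x\in\C.
\end{equation}
A character $\chi$ of $K(\C)$ has $f_\chi=\sum_{x\in\Ob(\C)}\chi(x)\chi(x^\ast)$. In particular $\FP(\C)$ and $D$ are formal codegrees. For each $E$ there is $a_E\in\Ob(\Z(\C))$ such that
\begin{equation}\label{ostrik}
\dim(a_E)=D/f_E,\qquad F(y)\text{ acts on }E\text{ by the scalar }S_{a_E,y}/\dim(a_E)
\end{equation}
for all $y\in\Ob(\Z(\C))$. These facts are in \cite{codegrees} and \cite[Section 2]{rank3}; see also \cite[Section 2]{block}.

For $\sigma\in\Gamma$, let $a_\sigma$ be the object attached to the character $\sigma\circ\dim$, whose formal codegree is $\sigma(D)$. Put $b_\sigma:=F(a_\sigma)$. By (\ref{ostrik}),
\begin{equation}\label{row}
S_{a_\sigma,y}=\dim(a_\sigma)\,\sigma(\dim(y)),\qquad\dim(a_\sigma)=D/\sigma(D).
\end{equation}
The next lemma is known \cite{codegrees,GS}, but it is short and we use it repeatedly.

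\begin{lemma}\label{eigen}
The object $b_\sigma$ acts on $E$ by the scalar $f_E/\sigma(f_E)$, which is a unit. Every $f_E$ lies in the real abelian field $\KK_\C:=\QQ(\FP(\C))$.
\end{lemma}

\begin{proof}
By (\ref{ostrik}), (\ref{row}) and the symmetry of $S$, the scalar is $(D/\sigma(D))\,\sigma(D/f_E)\,(f_E/D)=f_E/\sigma(f_E)$. It is an algebraic integer of norm $1$. If $\sigma$ fixes $\FP(\C)$, then $\FP(b_\sigma)=1$. So $b_\sigma$ is invertible, and its eigenvalues are positive roots of unity. Hence $\sigma$ fixes every $f_E$.
\end{proof}

\begin{lemma}\label{integral}
A spherical fusion category $\C$ of rank $r$ in which all categorical dimensions are rational is integral, and $\log\FP(\C)<2^{r-1}$.
\end{lemma}

\begin{proof}
The dimensions are algebraic integers, so $D/\FP(\C)=\dim(a_{\FP})$ is a positive integer. Since $|\dim(x)|\leq\FP(x)$, this forces $|\dim(x)|=\FP(x)$ for all $x\in\Ob(\C)$. Each $f_E=D/\dim(a_E)$ is an integer, so (\ref{trace}) with $x=\one$ writes $1$ as a sum of at most $r$ unit fractions. Their denominators are less than $2^{2^{r-1}}$ \cite{curtiss}.
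\end{proof}

Now suppose that $\C$ is also braided, and write $S^\C$ for its own $S$-matrix. Each $y\in\Ob(\C)$ defines a character $\chi_y(x):=S^\C_{x,y}/\dim(y)$ of $K(\C)$. If $\C$ is modular, these are all the characters, each occurring once. By \cite[Lemma 2.13]{muger}, the functional
\begin{equation}\label{tauprime}
\tau_\C:=\sum_{y\in\Ob(\C)}\frac{\dim(y)^2}{D}\,\chi_y
\end{equation}
sends a simple object $x$ to $\dim(x)$ if $x\in C_\C(\C)$, and to $0$ otherwise. Dimensions in a symmetric category are integers, so $\tau_\C$ takes integer values on $K(\C)$. The symmetry of $S^\C$ gives
\begin{equation}\label{braidedcodegree}
f_{\chi_y}=\frac{1}{\dim(y)^2}\sum_{x\in\Ob(\C)}\dim(x)^2\chi_x(y\otimes y^\ast)=\tau_\C(y\otimes y^\ast)\,\frac{D}{\dim(y)^2}.
\end{equation}
The integer $\tau_\C(y\otimes y^\ast)$ is $1$ when $\C$ is modular.

\subsection{The modular group}\label{modgroup}

Let $\C$ be spherical, let $T$ be the diagonal matrix of twists of $\Z(\C)$, and let $\tilde S:=S/D$. The order $N$ of $T$ is the \emph{conductor} of $\Z(\C)$. Let $V$ be the vector space with basis $e_y$, $y\in\Ob(\Z(\C))$. Write $\mathfrak{s}=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathfrak{t}=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $j\in(\ZZ/N\ZZ)^\times$, write $\mathfrak{h}_j=\mathrm{diag}(j,j^{-1})$ and let $\sigma_j$ be the automorphism $\zeta_N\mapsto\zeta_N^j$. We use the following three results.
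\begin{itemize}
\item[(M1)] The assignments $\mathfrak{s}\mapsto\tilde S$ and $\mathfrak{t}\mapsto T$ define a representation $\rho$ of $\SL_2(\ZZ/N\ZZ)$ on $V$, with matrix entries in $\QQ(\zeta_N)$ \cite[Theorems 6.7 and 7.1]{NS}.
\item[(M2)] We have $\rho(\mathfrak{h}_j)=\sigma_j(\tilde S)\tilde S^{-1}$, and this is a signed permutation matrix \cite[Section 4]{DLN}.
\item[(M3)] The numbers $D$ and $N$ have the same prime ideal divisors in $\ZZ[\zeta_N]$ \cite[Theorem 3.9]{BNRW}.
\end{itemize}
Statement (M3) is the Cauchy theorem for spherical fusion categories. It does not depend on rank-finiteness.

\section{Units in real abelian fields}\label{units}

The goal of this section is Proposition \ref{arith}, which bounds the height of certain sets of algebraic numbers in terms of its own logarithm. Fix a real abelian field $\KK$ of degree $d$. We regard the characters of $\Gal(\KK/\QQ)$ as primitive Dirichlet characters, and let $\mathfrak{F}$ be the largest of their conductors. Let $U$ be the group of totally positive units of $\KK$. For $\eta\in U$ put
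\begin{equation}
\|\eta\|:=\max_\sigma|\log\sigma(\eta)|.
\end{equation}
If $\eta\neq1$, then the algebraic integer $\eta-1$ has a conjugate of absolute value at least $1$. So some conjugate of $\eta$ is at least $2$, and $\|\eta\|\geq1$. Valuations $v$ of $\QQ^{\mathrm{ab}}$ above a prime $p$ are normalized by $v(p)=\log p$. The group $\Gamma$ permutes them transitively.

\subsection{Congruences between units}

\begin{lemma}\label{small}
Let $\Lambda\subset U$ be a nontrivial Galois-stable subgroup generated by elements $\eta$ with $\|\eta\|\leq R$. Then there are $\varepsilon\in U\setminus\{1\}$ and a positive integer $I$ with
\begin{equation}
\|\varepsilon\|\leq2d\mathfrak{F},\qquad I\leq(1+dR)^d,\qquad\varepsilon^I\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Identify $\eta\in U$ with the real function $\sigma\mapsto\log\sigma(\eta)$ on $\Gal(\KK/\QQ)$. Then $U$ is a discrete group, and its distinct elements are at distance at least $1$ in the supremum norm. Let $W\cong\Lambda\otimes\mathbb{R}$ be the span of $\Lambda$, of dimension $k\leq d$. The space $W\otimes\mathbb{C}$ is invariant under translation, so it is spanned by characters. Let $\psi$ be one of them, of conductor $\mathfrak{f}$. It is even because $\KK$ is real, and nontrivial because the elements of $U$ have norm $1$. As the representation $\Lambda\otimes\mathbb{C}$ is defined over $\QQ$, the space $W\otimes\mathbb{C}$ contains the whole set $\Psi$ of algebraic conjugates of $\psi$.

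Put $\zeta:=\zeta_\mathfrak{f}$ and $c(j):=\sum_{\psi'\in\Psi}\psi'(j)\in\ZZ$, and define
\begin{equation}
\varepsilon:=\prod_{j\in(\ZZ/\mathfrak{f}\ZZ)^\times/\pm1}(2-\zeta^j-\zeta^{-j})^{c(j)}.
\end{equation}
This number is totally positive. It is a unit because the $c(j)$ sum to zero and the numbers $1-\zeta^j$ are associates. For $i$ prime to $\mathfrak{f}$, the automorphism $\sigma_i:\zeta\mapsto\zeta^i$ satisfies
\begin{equation}\label{logs}
\log\sigma_i(\varepsilon)=\sum_{\psi'\in\Psi}\overline{\psi'(i)}\,\ell(\psi'),\qquad\text{where}\quad\ell(\psi'):=\sum_{j\in(\ZZ/\mathfrak{f}\ZZ)^\times}\psi'(j)\log|1-\zeta^j|.
\end{equation}
Thus $\varepsilon$ is fixed by $\ker\psi$, and it lies in $U\cap W$. The number $\ell(\psi')$ is a nonzero multiple of $L(1,\overline{\psi'})$, which is nonzero \cite[Chapter 4]{washington}. Hence $\varepsilon\neq1$. The numbers $\log|1-\zeta^j|$ for $0<j<\mathfrak{f}$ are at most $1$ and have the positive sum $\log\mathfrak{f}$. So their absolute values sum to at most $2\mathfrak{f}$, and (\ref{logs}) gives $\|\varepsilon\|\leq2d\mathfrak{F}$.

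Let $I$ be the index of $\Lambda$ in $U\cap W$, so that $\varepsilon^I\in\Lambda$. Choose $k$ linearly independent elements among the given generators. Reducing modulo these shows that every coset has a representative of norm at most $kR/2$. The open balls in $W$ of radius $1/2$ around the representatives are disjoint, and lie in the ball of radius $(1+kR)/2$. Comparing volumes gives $I\leq(1+kR)^k$.
\end{proof}

The next proof kills all roots of unity with a polynomial in one automorphism. This device is familiar from work on torsion points such as \cite{hrushovski}.

\begin{lemma}\label{padic}
Let $\varepsilon\in U\setminus\{1\}$ and let $p$ be a prime. There is a valuation $v$ above $p$ such that for every positive integer $I$,
\begin{equation}
v(\varepsilon^I-1)\leq v(I)+4(p+1)\|\varepsilon\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $c=2$ if $p$ is odd, and $c=3$ if $p=2$. Let $\phi\in\Gamma$ raise roots of unity of order prime to $p$ to the power $p$, and those of $p$-power order to the power $c$. Then $\phi$ lies in the decomposition group of $p$, so it preserves every valuation above $p$. The endomorphism $\Phi:=(\phi-p)(\phi-c)$ of the multiplicative group of $\QQ^{\mathrm{ab}}$ sends every root of unity to $1$. For $\eta\in U$ and an integer $e\geq2$ we have
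\begin{equation}
(e-1)\|\eta\|\leq\|\phi(\eta)\eta^{-e}\|\leq(e+1)\|\eta\|.
\end{equation}
Hence $0<\|\Phi(\varepsilon)\|\leq A$, where $A:=4(p+1)\|\varepsilon\|$. So $w:=\Phi(\varepsilon)-1$ is a nonzero algebraic integer whose conjugates have absolute value at most $2^A$. Its norm from $\KK$ is a nonzero integer of absolute value at most $2^{dA}$. Therefore $v(w)\leq A$ for some valuation $v$ above $p$.

Let $\zeta$ be any root of unity. The units $z$ with $v(z-1)\geq v(\varepsilon-\zeta)$ form a $\phi$-stable group containing $\varepsilon/\zeta$. This group contains $\Phi(\varepsilon/\zeta)=\Phi(\varepsilon)$, so $v(\varepsilon-\zeta)\leq v(w)\leq A$.

Finally, write $\varepsilon^I-1=\prod_{\zeta^I=1}(\varepsilon-\zeta)$, and let $\zeta_0$ give a factor of largest valuation. The other factors satisfy $v(\varepsilon-\zeta)\leq v(\zeta_0-\zeta)$, and $\prod_{\zeta\neq\zeta_0}(\zeta_0-\zeta)=I\zeta_0^{-1}$. So they contribute at most $v(I)$.
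\end{proof}

\subsection{Admissible sets}

\begin{definition}
A finite nonempty set $M\subset\KK$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $M$ is Galois-stable, lies in the interval $(0,1]$, and has pairwise incommensurable elements;
\item[(A2)] $\sigma(m)/m$ is a unit for all $m\in M$ and $\sigma\in\Gamma$;
\item[(A3)] $\sum_{m\in M}m\prod_{i=1}^k(\sigma_i(m)/m)\in\ZZ$ for all $k\geq0$ and all $\sigma_1,\ldots,\sigma_k\in\Gamma$.
\end{itemize}
Its \emph{height} is $\lambda:=\max_{m\in M}\log(1/m)$.
\end{definition}

\begin{proposition}\label{arith}
Let $M$ be admissible of height $\lambda$. Let $\mathcal{P}$ be a finite set of primes such that the elements of $M$ are integral above every prime outside $\mathcal{P}$, and put $\Sigma:=\sum_{p\in\mathcal{P}}(p+1)$. Then
\begin{equation}\label{self}
\lambda\leq d^2\,|M|\,\bigl(\log(1+2d\lambda)+8\mathfrak{F}\Sigma\bigr).
\end{equation}
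\end{proposition}

\begin{proof}
Let $m\neq m'$ be elements of $M$ and put $z:=m/m'$. Let $\Lambda\subset U$ be generated by the units $\sigma(z)/z$. This group is nontrivial because $z$ is irrational. It is Galois-stable because $\sigma'(\sigma(z)/z)=(\sigma'\sigma(z)/z)(\sigma'(z)/z)^{-1}$. Each conjugate of a generator is a product of two ratios of elements of $M$, so $\|\sigma(z)/z\|\leq2\lambda$. For a valuation $v$ above $p$, set
\begin{equation}\label{delta}
\delta_p(m,m'):=\min_\sigma\,v\!\left(\frac{\sigma(m)}{m}-\frac{\sigma(m')}{m'}\right)=\min_\sigma\,v\!\left(\frac{\sigma(z)}{z}-1\right)=\min_{\eta\in\Lambda}\,v(\eta-1).
\end{equation}
The last expression shows that $\delta_p(m,m')$ does not depend on $v$. Take $\varepsilon$ and $I$ from Lemma \ref{small} with $R=2\lambda$. For each $p$, evaluate (\ref{delta}) at the valuation given by Lemma \ref{padic}, using $\varepsilon^I\in\Lambda$. Summing over $p$ gives
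\begin{equation}\label{sumdelta}
\sum_{p\in\mathcal{P}}\delta_p(m,m')\leq\log I+4\Sigma\|\varepsilon\|\leq d\bigl(\log(1+2d\lambda)+8\mathfrak{F}\Sigma\bigr).
\end{equation}

Now fix $m\in M$ and a valuation $v$ above $p\in\mathcal{P}$. For each $m'\neq m$, choose $\sigma_{m'}$ attaining the first minimum in (\ref{delta}). Consider
\begin{equation}\label{interp}
\sum_{\mu\in M}\mu\prod_{m'\neq m}\left(\frac{\sigma_{m'}(\mu)}{\mu}-\frac{\sigma_{m'}(m')}{m'}\right).
\end{equation}
Expanding the product and using (A2) and (A3) shows that (\ref{interp}) is an algebraic integer. Every term with $\mu\neq m$ vanishes. Therefore
\begin{equation}
v(m)\geq-\sum_{m'\neq m}\delta_p(m,m').
\end{equation}
This holds for every $v$ above $p\in\mathcal{P}$, while $v(m)\geq0$ above all other primes. The norm $N_{\KK/\QQ}(m)$ is a positive rational number, so its logarithm is the sum of its valuations at the rational primes. It is at most $m$ by (A1). Hence
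\begin{equation}
\log m\geq\log N_{\KK/\QQ}(m)\geq-d\sum_{m'\neq m}\sum_{p\in\mathcal{P}}\delta_p(m,m').
\end{equation}
Taking $m$ smallest and applying (\ref{sumdelta}) proves (\ref{self}).
\end{proof}

\section{Spherical fusion categories}\label{sph}

Throughout this section $\C$ is a spherical fusion category, and $N$ is the conductor of its double. We apply Section \ref{units} with $\KK=\KK_\C$, which lies in $\QQ(\zeta_N)$ by (M1), and with $\mathcal{P}$ the set of primes dividing $N$.

\subsection{Twists and conductors}

A root of unity is uniquely the product of one of odd order, its \emph{odd part}, and one of $2$-power order. Let $t(\C)$ be the number of distinct odd parts of twists of simple objects of $\Z(\C)$. The conductor $N$ need not be polynomial in $t(\C)$, but the quantities in (\ref{self}) are well behaved.

\begin{lemma}\label{cond}
With $t:=t(\C)$, we have $\Sigma\leq10t$ and $\mathfrak{F}\leq16dt^2$.
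\end{lemma}

\begin{proof}
Let $\Theta$ be the set of odd parts of twists. Since $\mathfrak{h}_j\mathfrak{t}\mathfrak{h}_j^{-1}=\mathfrak{t}^{j^2}$, the group of squares in $(\ZZ/N\ZZ)^\times$ acts on $\Theta$ by exponentiation. The orbit of an element of order $q=\prod p^{e_p}$ has size
\begin{equation}\label{orbit}
\prod_{p\mid q}p^{e_p-1}\,\frac{p-1}{2}\ \geq\ \sqrt{q}\,\prod_{p\mid q}\frac{p-1}{2\sqrt p}\ \geq\ \frac{\sqrt q}{2}.
\end{equation}
The last inequality holds because only $p=3,5$ give factors below $1$, and their product is $2/\sqrt{15}$. Thus every element of $\Theta$ has order at most $4t^2$. A product of numbers which are at least $2$ is at least their sum, so the orbit size is also at least the sum of $(p-1)/2$ over the primes $p\geq5$ dividing $q$. Every odd prime in $\mathcal{P}$ divides the order of an element of $\Theta$. Summing over orbits gives $\sum_{p\in\mathcal{P},\,p\geq5}(p-1)/2\leq t$, whence $\Sigma\leq3+4+3t\leq10t$.

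Let $\psi$ be a character of $\Gal(\KK_\C/\QQ)$. We claim that it occurs in the representation $j\mapsto\rho(\mathfrak{h}_j)$. By (M2), the vector $u:=\tilde Se_\one$ satisfies $\rho(\mathfrak{h}_j)u=\sigma_j(u)$. Its coordinate at $a:=a_{\FP}$ is $u_a=1/\FP(\C)$. If $\rho(\mathfrak{h}_j)e_a=\pm e_a$, then $\sigma_j(u_a)=\pm u_a$ with the same sign. As $u_a$ is totally positive, the sign is $+$ and $\sigma_j$ fixes $\KK_\C$. So the span of the vectors $\rho(\mathfrak{h}_j)e_a$ is induced from the trivial character of a subgroup fixing $\KK_\C$. It therefore contains $\psi$.

Choose an irreducible constituent $\pi$ of $\rho$ in which $\psi$ occurs. By the Chinese remainder theorem $\pi=\bigotimes_{p\mid N}\pi_p$, where $\pi_p$ has $p$-power level. Let $q_p$ be the order of $\pi_p(\mathfrak{t})$. Then $\pi_p$ factors through $\SL_2(\ZZ/q_p\ZZ)$ \cite{wohlfahrt}, so the $p$-part of the conductor of $\psi$ divides $q_p$. Each $\pi_p(\mathfrak{t})$ has an eigenvalue of order $q_p$, so some twist has order $\prod_pq_p$. Hence the odd part of the conductor of $\psi$ is at most $4t^2$. Its $2$-part is at most four times the order of $\psi$, which is at most $d$.
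\end{proof}

\subsection{Galois conjugates of the dimension}

\begin{proposition}\label{weights}
Let $\mathcal{E}$ be a set of irreducible representations of $K(\C)\otimes\mathbb{C}$ containing $\FP$. Let $\tau=\sum_{E\in\mathcal{E}}w_E\mathrm{Tr}_E$, where each $w_E$ is a positive rational multiple of $1/f_E$. Assume that $\tau$ takes integer values on $K(\C)$ and that $\tau(\one)=1$. Suppose the $f_E$ for $E\in\mathcal{E}$ lie in exactly $s$ commensurability classes. For each such class $\xi$ put
\begin{equation}
m_\xi:=\sum_{E\in\mathcal{E},\ f_E\in\xi}w_E\dim(E).
\end{equation}
Then
\begin{equation}
\log(1/m_\xi)\leq2560\,s^4\,t(\C)^3\qquad\text{and}\qquad\log(1/m_\xi)\leq c_N\,s\log s,
\end{equation}
where $c_N$ depends only on $N$.
\end{proposition}

\begin{proof}
Let $M$ be the set of the $m_\xi$. They are positive and sum to $1$. Each $m_\xi$ is commensurable with $1/f_E$ for $f_E\in\xi$, so $M\subset\KK_\C$ by Lemma \ref{eigen}, and distinct classes give incommensurable elements. The traces $\mathrm{Tr}_E$ are linearly independent and $\tau$ is rational, so Galois conjugation permutes the pairs $(E,w_E)$. This gives (A1). By Lemma \ref{eigen}, the object $b_\sigma$ acts by the unit $\sigma(m_\xi)/m_\xi$ on every $E$ with $f_E\in\xi$. This gives (A2). It also gives (A3), because the sum there equals $\tau(b_{\sigma_1}\otimes\cdots\otimes b_{\sigma_k})$.

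Next we check that $Dm_\xi$ is integral. Write $\tau(x)=[x\otimes g:\one]$, where $g:=\sum_{y\in\Ob(\C)}\tau(y)y^\ast\in K(\C)$. Comparing with (\ref{trace}) shows that $g$ acts on $E\in\mathcal{E}$ by the scalar $w_Ef_E$, which is therefore an algebraic integer. So is $D/f_E=\dim(a_E)$. Hence $Dm_\xi$ is an algebraic integer, and by (M3) the elements of $M$ are integral outside $\mathcal{P}$.

The element of $M$ commensurable with $1/\FP(\C)$ has $d$ conjugates, so $d\leq s$. Put $t:=t(\C)$. Proposition \ref{arith} and Lemma \ref{cond} show that the height of $M$ satisfies
\begin{equation}
\lambda\leq s^3\log(1+2s\lambda)+1280\,s^4t^3.
\end{equation}
Suppose $\lambda>2560s^4t^3$. Then $\lambda<2s^3\log(1+2s\lambda)$. Since $\log(1+2s\lambda)/\lambda$ is decreasing in $\lambda$, the same inequality holds with $2560s^4$ in place of $\lambda$. This says $1280s<\log(1+5120s^5)$, which is false. The first bound follows.

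For the second bound, use $d\leq N$, $\mathfrak{F}\leq N$ and $\Sigma\leq2N$ in (\ref{self}). This gives $\lambda\leq N^2s\,(\log(1+2N\lambda)+16N^2)$, so $\lambda=O_N(s\log s)$ for $s\geq2$. If $s=1$, then $\lambda=0$.
\end{proof}

Let $s(\C)$ be the number of commensurability classes of formal codegrees of $\C$, and put
\begin{equation}
h(\C):=\max_{\sigma\in\Gamma}\,\log\frac{\FP(\C)}{\sigma(\FP(\C))}.
\end{equation}

\begin{corollary}\label{spread}
Every spherical fusion category satisfies $h(\C)\leq2560\,s(\C)^4\,t(\C)^3$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{weights} to the functional (\ref{trace}). If $\xi$ is the class of $\FP(\C)$, then $\FP(\C)/\sigma(\FP(\C))=\sigma(m_\xi)/m_\xi\leq1/m_\xi$.
\end{proof}

\section{Braided fusion categories with few dimensions and twists}\label{few}

We now turn these estimates into bounds for $[\C:\C_\QQ]$ which do not involve the rank. For modular categories we use the Galois conjugates of the unit object. For pseudo-unitary categories the index can be read from one of the numbers $m_\xi$.

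\subsection{Modular tensor categories}

\begin{theorem}\label{main}
Let $\C$ be a modular tensor category with at most $n$ dimensions and at most $n$ twists. Then $\log[\C:\C_\QQ]\leq2^{12}n^{11}$.
\end{theorem}

\begin{proof}
The formal codegrees of $\C$ are $f_y:=D/\dim(y)^2$ for $y\in\Ob(\C)$, so $s(\C)\leq n$. The twists of $\Z(\C)\simeq\C\boxtimes\C^{\mathrm{rev}}$ are the ratios $\theta_x/\theta_y$, so $t(\C)\leq n^2$. By Corollary \ref{spread}, $h:=h(\C)\leq2560n^{10}$.

For $\sigma\in\Gamma$, let $x_\sigma\in\Ob(\C)$ be the object with $\chi_{x_\sigma}=\sigma\circ\dim$. Comparing formal codegrees gives $\dim(x_\sigma)^2=D/\sigma(D)$. By the symmetry of $S^\C$, for all $y\in\Ob(\C)$,
\begin{equation}\label{xsigma}
\chi_y(x_\sigma)=\dim(x_\sigma)\,\frac{\sigma(\dim(y))}{\dim(y)},\qquad\text{and hence}\qquad\chi_y(x_\sigma)^2=\frac{f_y}{\sigma(f_y)}.
\end{equation}
One of the $\chi_y$ is $\FP$, so $\FP(x_\sigma)\leq2^{h/2}$. By (\ref{xsigma}), the value $\chi_y(x_\sigma)$ depends on $y$ only through the commensurability class of $\dim(y)$. So the $x_\sigma$ generate a subalgebra of $K(\C)\otimes\mathbb{C}$ of dimension at most $n$. Distinct simple objects are linearly independent, so there are at most $n$ distinct $x_\sigma$. Let $x$ be their direct sum, which contains $\one$, and let $\K$ be the fusion subcategory it generates. Lemma \ref{gen} gives
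\begin{equation}
\log\FP(\K)\leq(2n-2)\left(\log n+h/2\right)\leq2^{12}n^{11}.
\end{equation}

If a simple object $y$ centralizes $\K$, then $\chi_y(x_\sigma)=\dim(x_\sigma)$ for all $\sigma$, so $\dim(y)$ is rational by (\ref{xsigma}). Lemma \ref{integral} shows that $C_\C(\K)\subset\C_\QQ$. By (\ref{cent}), $[\C:\C_\QQ]\leq\FP(\K)$.
\end{proof}

Call a fusion category \emph{simple} if it has no proper nontrivial fusion subcategory.

\begin{corollary}\label{finite}
Fix $n$, and consider the modular tensor categories with at most $n$ dimensions and at most $n$ twists.
\begin{itemize}
\item[\textnormal{(a)}] Each is a nondegenerate cover, with integral centralizer, of one of finitely many braided fusion categories.
\item[\textnormal{(b)}] Only finitely many have at most $n$ simple objects of integer Frobenius-Perron dimension. In particular, only finitely many are simple and not integral.
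\item[\textnormal{(c)}] Their Witt classes lie in finitely many cosets of the subgroup formed by the classes of weakly integral nondegenerately braided fusion categories.
\end{itemize}
\end{corollary}

\begin{proof}
The subcategory $\K:=C_\C(\C_\QQ)$ has centralizer $\C_\QQ$ and Frobenius-Perron dimension $[\C:\C_\QQ]$. So (a) follows from Theorem \ref{main} and Ocneanu rigidity. In (b), Lemma \ref{integral} bounds $\FP(\C_\QQ)$ once $\C_\QQ$ is given its positive spherical structure, so $\FP(\C)$ is bounded. A simple category which is not integral has trivial $\C_\QQ$.

For (c), suppose $\C_1$ and $\C_2$ give the same $\K$. The right adjoint of the tensor product $\K\boxtimes\K^{\mathrm{rev}}\to\K$ sends $\one$ to a connected \'etale algebra of Frobenius-Perron dimension $\FP(\K)$. Its category of local modules in $\C_1\boxtimes\C_2^{\mathrm{rev}}$ is Witt equivalent to $\C_1\boxtimes\C_2^{\mathrm{rev}}$ and has Frobenius-Perron dimension $\FP(\C_1)\FP(\C_2)/\FP(\K)^2$ \cite[Sections 3 and 5]{DMNO}. This number is the integer $\FP((\C_1)_\QQ)\,\FP((\C_2)_\QQ)$.
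\end{proof}

A modular tensor category of rank $n$ satisfies all the hypotheses of (b), so (b) contains the rank-finiteness theorem of \cite{BNRW}.

\begin{example}\label{fib}
Let $\mathrm{Fib}$ be the modular tensor category of rank $2$ with dimensions $1$ and $(1+\sqrt5)/2$. For $n\geq2$, the category $\C=\mathrm{Fib}^{\boxtimes(n-1)}$ has $n$ dimensions, conductor $5$, and at most $5$ twists. Its integral subcategory is trivial, so $[\C:\C_\QQ]=((5+\sqrt5)/2)^{n-1}$. Thus the hypothesis on dimensions in Theorem \ref{main} is needed, and any bound is at least exponential in $n$.
\end{example}

\begin{example}\label{near}
For every $k$ there is a spherical near-group category of type $\ZZ/k\ZZ+k$ \cite{HLLPR}. Let $\delta$ be the dimension of its noninvertible simple object. The simple objects of its double have dimensions commensurable with $1$, $\delta$, $1+\delta$ or $2+\delta$, and only $k$ of them, all invertible, are integral \cite{EG,onedim}. The double has Frobenius-Perron dimension greater than $k^2$, so the index tends to infinity. Thus the hypothesis on twists is needed.
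\end{example}

\subsection{Degenerate braidings}

If $\C$ has a large symmetric center, then its double may have many more twists than $\C$ does. As in \cite{JMNR}, we first remove most of the symmetric center.

\begin{lemma}\label{deeq}
Let $\C$ be a spherical braided fusion category with at most $n$ twists. Then $\C$ is the equivariantization of a spherical braided fusion category $\B$ by a finite group $G$, such that the forgetful functor $\C\to\B$ preserves dimensions and twists, and $t(\B)\leq n^2$.
\end{lemma}

\begin{proof}
Write $C_\C(\C)=\mathrm{Rep}(H,z)$ \cite[Corollary 9.9.25]{EGNO}. On this category the twist is a tensor automorphism of the identity which is invariant under duality. So it is the action of a central element $z'\in H$ with $z'^2=1$. Put $G:=H/\langle z,z'\rangle$. Then $\mathrm{Rep}(G)\subset C_\C(\C)$ is Tannakian with trivial twist. The de-equivariantization $\B$ is a spherical braided fusion category, and $\C\to\B$ is a surjective ribbon functor \cite{bruguieres}. In particular $\B$ has at most $n$ twists. Its symmetric center $\mathcal{S}$ is the de-equivariantization of $C_\C(\C)$ \cite[Proposition 4.30]{DGNO}, which is $\mathrm{Rep}(\langle z,z'\rangle)$ as a fusion category. So every $g\in\Ob(\mathcal{S})$ has $g\otimes g\cong\one$ and $\theta_g=\pm1$.

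Inside $\Z(\B)$, the subcategories $\B$ and $\B^{\mathrm{rev}}$ are each other's centralizers and intersect in $\mathcal{S}$. Hence they generate $\Z_0:=C_{\Z(\B)}(\mathcal{S})$. The twists of $\Z_0$ are therefore ratios of two twists of $\B$, and there are at most $n^2$ of them. It remains to show that the odd part of every twist of $\Z(\B)$ is the odd part of a twist of $\Z_0$.

Use the notation of Section \ref{modgroup} for $\B$, and let $V_0\subset V$ be spanned by the $e_y$ with $y\in\Ob(\Z_0)$. For $g\in\Ob(\mathcal{S})$ and $y\in\Ob(\Z(\B))$, the double braiding of $g$ with $y$ is a sign $\epsilon_g(y)$. So $\theta_{g\otimes y}=\pm\theta_y$, and $T^2$ commutes with the fusion matrix $N_g$. The matrix $\tilde SN_g\tilde S^{-1}/\dim(g)$ is diagonal with entries $\epsilon_g(y)$, and $V_0$ is the common fixed space of these matrices. Thus $\tilde ST^2\tilde S^{-1}$ preserves $V_0$. So does $T$.

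Write $N=2^aN'$ with $N'$ odd, and choose $k\equiv0\pmod{2^{a+1}}$ with $k\equiv1\pmod{N'}$. The diagonal entries of $T^k$ are the odd parts of the twists. The elements $\mathfrak{t}^k$ and $\mathfrak{s}\mathfrak{t}^k\mathfrak{s}^{-1}$ generate the factor $\SL_2(\ZZ/N'\ZZ)$ of $\SL_2(\ZZ/N\ZZ)$, and they are conjugate in this factor. Both preserve $V_0$ since $k$ is even. So they have the same minimal polynomial $P$ on $V_0$. As $e_\one\in V_0$, we get $P(T^k)\tilde S^{-1}e_\one=0$. Every coordinate of $\tilde S^{-1}e_\one$ is nonzero, so $P(T^k)=0$ on $V$, as required.
\end{proof}

Pseudo-unitary categories are given their positive spherical structure.

\begin{theorem}\label{pseudo}
Let $\C$ be a pseudo-unitary braided fusion category with at most $n$ dimensions.
\begin{itemize}
\item[\textnormal{(a)}] If $\C$ has at most $n$ twists, then $\log[\C:\C_\QQ]\leq2^{12}n^{10}$.
\item[\textnormal{(b)}] If $\Z(\C)$ has conductor $N$, then $\log[\C:\C_\QQ]\leq(c_N+1)\,n\log n$.
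\end{itemize}
\end{theorem}

\begin{proof}
Collect equal characters in the functional $\tau_\C$ of (\ref{tauprime}). By (\ref{braidedcodegree}) it satisfies the hypotheses of Proposition \ref{weights} with $s\leq n$; note that $\chi_\one=\FP$. If $\xi$ is the class of $D$, then $Dm_\xi$ is the sum of $\dim(y)^2$ over those $y\in\Ob(\C)$ with $\dim(y)^2\in\ZZ$.

These objects span a fusion subcategory. Indeed, if $w$ is a summand of a tensor product $w'$ of two of them, then $w\otimes w^\ast$ is a summand of $w'\otimes w'^\ast\in\C_\QQ$. This subcategory is faithfully graded by the commensurability classes of dimensions, with trivial component $\C_\QQ$ \cite[Theorem 3.10]{GN}. There are at most $n$ components, all of the same dimension. So $Dm_\xi\leq n\,\FP(\C_\QQ)$, that is,
\begin{equation}\label{puindex}
\log[\C:\C_\QQ]\leq\log n+\log(1/m_\xi).
\end{equation}
The second bound of Proposition \ref{weights} now gives (b).

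For (a), take $\B$ and $G$ from Lemma \ref{deeq}. A simple object of $\C$ restricts to a multiple of the sum of a $G$-orbit in $\Ob(\B)$, every orbit arises in this way, and dimensions are constant on orbits. So the dimensions of $\B$ are positive rational multiples of dimensions of $\C$. Thus $\B$ is pseudo-unitary with at most $n$ dimensions. Moreover $\C_\QQ$ is the equivariantization of $\B_\QQ$, so $[\C:\C_\QQ]=[\B:\B_\QQ]$. Apply (\ref{puindex}) and the first bound of Proposition \ref{weights} to $\B$, where $t(\B)\leq n^2$. This gives $\log[\C:\C_\QQ]\leq\log n+2560n^{10}$.
\end{proof}

\section{Bounds in terms of the rank}\label{ranks}

When the rank is allowed to enter, we can dispense with nondegeneracy and positivity. The first bound below needs no braiding, and the second needs no spherical structure.

\subsection{Categories without a braiding}

\begin{theorem}\label{spherical}
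Let $\C$ be a spherical fusion category of rank $r$, and put $s:=s(\C)\leq r$. Then
\begin{equation}\label{general}
[\C:\C_\QQ]\leq r\,\bigl(s\,2^{h(\C)}\bigr)^{2s-2}.
\end{equation}
In particular, $\log[\C:\C_\QQ]\leq\log r+2^{13}s^5t(\C)^3$.
\end{theorem}

\begin{proof}
We first show that if $\mathcal{A}\subset\Z(\C)$ and $\D\subset\C$ are fusion subcategories with $F(\mathcal{A})\subset\D$, then
\begin{equation}\label{image}
\FP(\mathcal{A})\leq r\,\FP(\D)^2.
\end{equation}
For $y\in\Ob(\mathcal{A})$, the Cauchy-Schwarz inequality gives $\FP(y)^2\leq\FP(\D)\sum_{x\in\Ob(\D)}[F(y):x]^2$. By \cite[Proposition 9.2.2]{EGNO}, for each $x\in\Ob(\C)$,
\begin{equation}
\sum_{y\in\Ob(\Z(\C))}[F(y):x]^2=\sum_{w\in\Ob(\C)}\dim\mathrm{Hom}(w\otimes x,x\otimes w)\leq r\,\FP(x)^2.
\end{equation}
The inequality holds because left and right multiplication by $x$ have operator norm $\FP(x)$ in the orthonormal basis $\Ob(\C)$. Summing over $y$ and $x$ proves (\ref{image}).

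Let $\K\subset\Z(\C)$ be generated by the $a_\sigma$, and let $\C_1\subset\C$ be generated by the $b_\sigma$. By Lemma \ref{eigen}, the isomorphism class of $b_\sigma$ depends only on $\sigma|_{\KK_\C}$. The degree of $\KK_\C$ is at most $s$, as in the proof of Proposition \ref{weights}. So the direct sum of the distinct $b_\sigma$, which contains $\one$, has Frobenius-Perron dimension at most $s2^{h(\C)}$. It acts on each $E$ by a scalar depending only on the class of $f_E$. Lemma \ref{gen} gives $\FP(\C_1)\leq(s2^{h(\C)})^{2s-2}$.

By (\ref{row}), the simple objects of $\mathcal{L}:=C_{\Z(\C)}(\K)$ have rational dimensions. So $\mathcal{L}$ is integral by Lemma \ref{integral}, and $F(\mathcal{L})\subset\C_\QQ$. Applying (\ref{image}) to both $\K$ and $\mathcal{L}$ yields
\begin{equation}
\FP(\C)^2=\FP(\K)\,\FP(\mathcal{L})\leq r^2\,\FP(\C_1)^2\,\FP(\C_\QQ)^2.
\end{equation}
This proves (\ref{general}). The last statement follows from Corollary \ref{spread}.
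\end{proof}

\subsection{Arbitrary braided fusion categories}

\begin{theorem}\label{rank}
Every braided fusion category $\C$ of rank $r$ satisfies $\log[\C:\C_\QQ]\leq2^{24}r^{11}$.
\end{theorem}

\begin{proof}
Let $\tilde\C$ be the sphericalization of $\C$ \cite[Remark 3.1 and Proposition 5.14]{ENO}. It inherits the braiding. It has two simple objects above each simple object of $\C$, with the same Frobenius-Perron dimension. So it has rank $2r$, and $[\tilde\C:\tilde\C_\QQ]=[\C:\C_\QQ]$. Apply Lemma \ref{deeq} to $\tilde\C$ to obtain $\B$ and $G$ with $t(\B)\leq4r^2$.

The group $G$ has at most $2r$ orbits on $\Ob(\B)$, so the algebra of invariants in $K(\B)\otimes\mathbb{C}$ has dimension at most $2r$. This algebra contains $\sum_{x\in\Ob(\B)}xx^\ast$. As $K(\B)$ is commutative, the eigenvalues of this element are the formal codegrees of $\B$. Hence $s(\B)\leq2r$. Since $\FP(\tilde\C)=|G|\,\FP(\B)$, Corollary \ref{spread} gives
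\begin{equation}
h(\tilde\C)=h(\B)\leq2560\,(2r)^4(4r^2)^3=2560\cdot2^{10}r^{10}.
\end{equation}
Now (\ref{general}) for $\tilde\C$ gives $\log[\C:\C_\QQ]\leq4r\bigl(\log(2r)+h(\tilde\C)\bigr)\leq2^{24}r^{11}$.
\end{proof}

\begin{corollary}\label{wgt}
Let $\C$ be a braided fusion category of rank $r$. Then $\log\FP(\C)\leq2^{r-1}+2^{24}r^{11}$. If $\C_\QQ$ is weakly group-theoretical, then $\log\FP(\C)=O(r^{11})$ with an absolute implied constant.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{rank} and Lemma \ref{integral}. For the second, let $\mathrm{Rep}(G)$ be a maximal Tannakian subcategory of $\C_\QQ$, and let $\D$ be its centralizer in $\C_\QQ$. The de-equivariantization of $\D$ is the core of an integral weakly group-theoretical braided fusion category, so it is pointed \cite[Theorem 1.1]{natale}. Its simple objects form at most $r$ orbits under $G$, so $\FP(\D)\leq r|G|^2$. By (\ref{cent}), $\FP(\C_\QQ)\leq r|G|^3$. The group $G$ has at most $r$ conjugacy classes. By L.\ Pyber's theorem \cite{pyber}, which depends on the classification of finite simple groups, the number of classes is at least a constant multiple of $\log|G|/(\log\log|G|)^8$ for $|G|\geq4$. Hence $\log|G|=O(r^2)$.
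\end{proof}

\begin{note}
For each odd prime $p$ there is a group of order $p^p$ with fewer than $p^3$ conjugacy classes \cite{KLG}. Its representation category shows that the exponent $11$ in the second claim of Corollary \ref{wgt} cannot be lowered to $1/3$. Whether every integral fusion category is weakly group-theoretical was asked in \cite{ENO2}. A positive answer would make the singly exponential bound valid for all braided fusion categories.
\end{note}

The categories of Example \ref{fib} have many dimensions only because they are Deligne products. This suggests that the hypothesis on dimensions in Corollary \ref{finite}(b) may be unnecessary for simple categories.

\begin{question}
Are there only finitely many simple modular tensor categories of a given conductor which are not integral?
\end{question}

\end{document}
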